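\documentclass[12pt]{iopart}
\usepackage{iopams}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cs}{\mathcal{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A topological obstruction to integrability on complete surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all surfaces that carry a classical or quantum Hamiltonian with a complete kinetic metric and a nontrivial integral of motion polynomial in the momenta. They are the sphere, the projective plane, the torus, the Klein bottle, the plane, the cylinder and the M\"obius band. This extends the theorems of Kozlov and Kolokol'tsov to noncompact surfaces, of finite or infinite type, with no condition at infinity other than completeness. On every other surface the initial and final directions of the geodesics joining two given points satisfy no analytic relation. Integrals that are rational or meromorphic in the momenta are therefore excluded as well, however they depend on the position.
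\end{abstract}

\section{Introduction}

Let $M$ be a connected smooth surface without boundary. We study Hamiltonians of the form
\be \label{H} H=\frac12 g^{jk}(p_j-A_j)(p_k-A_k)+V, \ee
where the Riemannian metric $g$, the one-form $A$ and the potential $V$ are smooth. In classical mechanics an integral of order $n$ is a polynomial $X$ of degree $n$ in the momenta, with smooth coefficients on $M$, such that $\{H,X\}=0$. In quantum mechanics $H$ is the corresponding magnetic Schr\"odinger operator and $X$ is a differential operator of order $n$, with smooth coefficients, such that $[H,X]=0$. In both cases we call $X$ trivial if it is a polynomial in $H$.

The topology of $M$ can rule out nontrivial integrals. Kozlov \cite{K79} proved that an analytic natural system on a closed surface of negative Euler characteristic has no additional analytic integral. Kolokol'tsov \cite{Kol} obtained the same conclusion for polynomial integrals of smooth geodesic flows. Bolotin treated gyroscopic forces \cite{Bgyr} and Coulomb singularities \cite{Bn}, and Taimanov \cite{T} found obstructions for analytic systems in higher dimensions.

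For noncompact surfaces the picture is incomplete. Kozlov's proof uses the finiteness properties of analytic functions on a compact energy surface. The proof for polynomial integrals uses the vanishing of holomorphic sections of a line bundle of negative degree, whereas on an open Riemann surface every line bundle has many such sections. The extensions known to us therefore assume a compact geodesically convex domain, or impose other conditions at infinity \cite{K83,Bn,BK}. This leaves the question whether completeness of the metric is by itself enough. A second question concerns integrals that are not polynomial. Rational integrals exist locally in abundance \cite{K14}, and because of their poles they are not analytic functions on the energy surface.

Here we show that completeness is enough, for polynomial and for rational integrals. The surface may have infinite genus and infinitely many ends, and the curvature and the coefficients of the integral may grow at any rate. The proof examines the integral over only two points of $M$, which may coincide. Conservation of the integral is a relation between the directions in which a trajectory leaves the first point and reaches the second. We show that these two directions can be prescribed independently, to an extent that no analytic relation allows.

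\section{Minimizing rays}

\subsection{The Maupertuis metric}

Fix an energy $E$ such that $|A|^2<2(E-V)$ everywhere. By the Maupertuis principle the trajectories of energy $E$ are, up to parametrization, the geodesics of the Finsler metric
\be \label{L} L(x,u)=\sqrt{2(E-V(x))}\,|u|+A(u), \qquad u\in T_xM. \ee
We say that the energy $E$ is {\it complete} if $L$ is forward and backward complete. This is the case whenever $g$ is complete and
\be \label{inf} \inf \left(\sqrt{2(E-V)}-|A|\right)>0. \ee
For $A=0$, $V=0$ and $E=1/2$ we recover the geodesic flow of a complete Riemannian metric.

The momenta of energy $E$ over a point $x$ form a circle
\be C_x=\{p\in T_x^*M : H(x,p)=E\}. \ee
We identify it with the circle of directions of motion at $x$ and use the angle of the direction as a coordinate.

Until the end of section~\ref{dir} we only use that $L$ is a smooth Finsler metric, complete in both directions. This property passes to covering surfaces and to the reversed metric $\bar L(x,u)=L(x,-u)$. We write $d$ for the distance defined by $L$, which need not be symmetric, and parametrize geodesics by $L$-length. By the Hopf--Rinow theorem \cite[section 6.6]{BCS}, forward completeness is equivalent to compactness of the balls $\{q : d(q_0,q)\le R\}$, and it implies that any two points are joined by a minimizing geodesic segment.

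A {\it ray} from $q$ is a geodesic $r:[0,\infty)\to M$ with $r(0)=q$ and $d(q,r(t))=t$ for all $t$. We shall use the following standard property.
\begin{itemize}
\item[(R)] A minimizing segment from $q$ that meets a ray from $q$ at a point other than $q$ is a part of that ray.
\end{itemize}
To see this, follow the segment up to the meeting point and then continue along the ray. The resulting curve is minimizing, so it has no corner. The two geodesics thus have a common tangent vector and coincide.

\subsection{Rays with a prescribed end point}

We call the following seven surfaces {\it exceptional}: the sphere, the projective plane, the torus, the Klein bottle, the plane, the open cylinder and the open M\"obius band.

The orientable double cover of a nonorientable, nonexceptional surface is nonexceptional. Indeed, if the cover is a sphere or a torus, then $M$ is a projective plane or a Klein bottle. If the cover is a plane or a cylinder, then $M$ is open, so $\pi_1(M)$ is free. It has a cyclic subgroup of index two, hence it is infinite cyclic and $M$ is a M\"obius band.

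Now let $M$ be orientable and nonexceptional. By the uniformization theorem
\be M=D/\Gamma, \ee
where $D$ is the open unit disc and $\Gamma$ is a torsion free Fuchsian group. The group is nonelementary, since a trivial or cyclic group would give a plane or a cylinder. We lift $L$ to $D$. The hyperbolic metric of $D$ has an auxiliary role: lengths, segments and rays refer to $L$ unless we say otherwise.

For a hyperbolic element $\alpha\in\Gamma$ let $\alpha^+$ and $\alpha^-$ be its attracting and repelling fixed points on $\partial D$. Its axis is the hyperbolic geodesic joining them. As $k\to\infty$, the maps $\alpha^k$ converge to $\alpha^+$ uniformly on compact subsets of $\bar D\setminus\{\alpha^-\}$.

The limit set of a nonelementary Fuchsian group is infinite. Given two disjoint open arcs that meet it, there is a hyperbolic element with one fixed point in each arc \cite[section 5.3]{Be}. Applying this to small arcs about four limit points, we obtain hyperbolic elements $\alpha,\beta\in\Gamma$ whose axes cross transversally.

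\begin{lemma}\label{ray}
Let $\alpha,\beta\in\Gamma$ be hyperbolic elements whose axes cross transversally. From every point of $D$ there is a ray that converges in $\bar D$ to $\alpha^+$.
\end{lemma}

For closed Riemannian surfaces this is contained in the work of Morse \cite{Mo}. In our setting $L$ need not be comparable with the hyperbolic metric, and one has to prevent minimizing segments from escaping into the ends of $M$. The proof is given in the Appendix.

The hypothesis of the lemma is preserved under conjugation and under $\alpha\to\alpha^{-1}$. Hence every point of the orbits $\Gamma\alpha^+$ and $\Gamma\alpha^-$ is the limit of a ray from any given point of $D$, both for $L$ and for $\bar L$. The two orbits are infinite, because $\beta$ fixes neither $\alpha^+$ nor $\alpha^-$.

\section{Trajectories joining two points}

\subsection{Initial and final directions}\label{dir}

For $x,y\in M$, not necessarily distinct, let
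\be \cs(x,y)\subset C_x\times C_y \ee
be the set of pairs $(v,w)$ such that some geodesic leaves $x$ in the direction $v$ and later reaches $y$ in the direction $w$.

\begin{lemma}\label{grid}
Let $M$ be nonexceptional and let $N\ge2$. There are $N$ points on $C_x$ and $N$ points on $C_y$ such that $\cs(x,y)$ meets each of the $N^2$ open rectangles into which these points divide the torus $C_x\times C_y$.
\end{lemma}

\noindent{\bf Proof:} Geodesics of a covering surface project to geodesics of $M$, so we may assume that $M=D/\Gamma$ is orientable. Let $\tilde x,\tilde y\in D$ be lifts of $x,y$.

Choose $2N$ distinct points of $\Gamma\alpha^+$ and label them in cyclic order as
\be \xi_1,\eta_1,\xi_2,\eta_2,\dots,\xi_N,\eta_N, \qquad \eta_i=a_i\alpha^+, \quad a_i\in\Gamma. \ee
Let $r_i$ be a ray from $\tilde x$ converging to $\xi_i$. These rays have distinct initial directions, which are the required $N$ points of $C_x$. By (R) the rays meet only at $\tilde x$. Thus $r_i\cup r_{i+1}$, with indices taken modulo $N$, is a simple arc running through $D$ from $\xi_i$ to $\xi_{i+1}$. By the Jordan curve theorem it separates $\eta_i$ from all the other points $\eta_k$. Let $O_i$ be the intersection of $D$ with a Euclidean disc centred at $\eta_i$, so small that it misses all the rays. The sets $O_1,\dots,O_N$ then lie in $N$ different components of
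\be \Omega=D\setminus(r_1\cup\dots\cup r_N). \ee

We repeat this construction for the point $\tilde y$, the metric $\bar L$ and the orbit $\Gamma\alpha^-$. We obtain $\bar L$-rays $r_1',\dots,r_N'$ from $\tilde y$ and sets $O_j'$ adjacent to points $b_j\alpha^-$, $b_j\in\Gamma$, which lie in different components of the complement of these rays. The $N$ points of $C_y$ are the directions opposite to the initial directions of the $r_j'$.

Now put
\be \label{gij} \gamma_{ij}=a_i\alpha^m b_j^{-1}, \qquad 1\le i,j\le N. \ee
As $m\to\infty$ we have $\gamma_{ij}\tilde y\to a_i\alpha^+$ and $\gamma_{ij}^{-1}\tilde x\to b_j\alpha^-$. We can therefore fix $m$ so that
\be \label{both} \gamma_{ij}\tilde y\in O_i, \qquad \gamma_{ij}^{-1}\tilde x\in O_j' \qquad \mbox{for all } i,j. \ee
Let $\sigma_{ij}$ be a minimizing segment from $\tilde x$ to $\gamma_{ij}\tilde y$. Its projection to $M$ defines a point $(v_{ij},w_{ij})$ of $\cs(x,y)$.

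The end point of $\sigma_{ij}$ lies on none of the rays $r_k$. By (R), the segment meets them only at $\tilde x$. So $v_{ij}$ belongs to one of the $N$ open arcs of $C_x$, and $\sigma_{ij}\setminus\{\tilde x\}$ lies in the component of $\Omega$ that contains $O_i$. The short geodesics leaving $\tilde x$ in the directions of one open arc sweep out a connected sector, which is disjoint from the rays. They all enter the same component of $\Omega$. Consequently the arc containing $v_{ij}$ determines $i$.

The segment $\gamma_{ij}^{-1}\sigma_{ij}$, traversed backwards, is $\bar L$-minimizing and runs from $\tilde y$ to $\gamma_{ij}^{-1}\tilde x\in O_j'$. The same argument shows that the arc containing $w_{ij}$ determines $j$. The $N^2$ points $(v_{ij},w_{ij})$ thus lie in $N^2$ different open rectangles, that is, one in each. \hfill $\square$

\medskip

We represent $C_x\times C_y$ by the square $0\le\theta,\varphi\le2\pi$ of angles. Call a subset of the square {\it monotone} if $(\theta-\theta')(\varphi-\varphi')\ge0$ for all pairs of its points, or if $(\theta-\theta')(\varphi-\varphi')\le0$ for all pairs. Points, horizontal and vertical segments, and graphs of monotone functions are examples.

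Among the rectangles of Lemma~\ref{grid} there is an array of $(N-1)\times(N-1)$ that are not cut by the sides of the square. Number its columns $i$ and its rows $j$ in increasing order. On the rectangles met by a monotone set, the function $i+j$ is injective in the first case and $i-j$ is injective in the second. A monotone set therefore meets at most $2N-3$ rectangles of the array. If $\cs(x,y)$ is covered by $s$ monotone sets, then
\be \label{count} (N-1)^2\le s\,(2N-3) \qquad \mbox{for every } N\ge2, \ee
which is impossible.

\subsection{Surfaces that carry an integrable system}

We can now state the main results. By an {\it integral at energy $E$} we mean a function, defined on some subset of the surface $H=E$, that takes the same value at any two points of its domain lying on one trajectory. We do not assume that it is continuous.

\begin{theorem}\label{dense}
Let $M$ be nonexceptional, let $E$ be a complete energy and let $x,y\in M$. The set $\cs(x,y)$ is not contained in a finite union of monotone sets. Every real analytic function on $C_x\times C_y$ that vanishes on $\cs(x,y)$ vanishes identically. The same holds for any smooth Finsler metric on $M$ that is forward and backward complete.
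\end{theorem}

\begin{theorem}\label{energy}
Let $M$ be nonexceptional, let $E$ be a complete energy and let $F$ be an integral at energy $E$.
\begin{itemize}
\item[(a)] Suppose that $F=P/Q$, with domain $Q\ne0$, where $P$ and $Q$ are real analytic on each circle $C_x$. Then $F$ is constant.
\item[(b)] There is no point $x$ for which $C_x$ can be divided by finitely many points into open arcs on each of which $F$ is defined and strictly monotone.
\end{itemize}
\end{theorem}

\begin{theorem}\label{class}
For a connected surface $M$ the following conditions are equivalent.
\begin{itemize}
\item[(a)] $M$ is one of the seven exceptional surfaces.
\item[(b)] Some classical Hamiltonian \eref{H} on $M$, with $g$ complete, has a nontrivial integral of finite order.
\item[(c)] Some quantum Hamiltonian \eref{H} on $M$, with $g$ complete, has a nontrivial integral of finite order.
\end{itemize}
\end{theorem}

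No bound on $V$ or $A$ is required in Theorem~\ref{class}.

\medskip

\noindent{\bf Proof of Theorem~\ref{dense}:} The first assertion was proved in \eref{count}. For the second we use a standard property of analytic functions. If $G\not\equiv0$ is real analytic on $\mathbb{R}^2$, its zero set in a closed square is a finite union of points, vertical segments and graphs of monotone functions. This follows from the cell decomposition and monotonicity theorems for globally subanalytic sets \cite{DM}. Such a zero set cannot contain $\cs(x,y)$. \hfill $\square$

\medskip

\noindent{\bf Proof of Theorem~\ref{energy}:} Let $x$ and $y$ be any two points over which $Q$ does not vanish identically. The function
\be \label{G} G(v,w)=Q(v)Q(w)\left[P(v)Q(w)-P(w)Q(v)\right] \ee
is real analytic on $C_x\times C_y$ and vanishes on $\cs(x,y)$. By Theorem~\ref{dense} it is zero. Hence $F(v)=F(w)$ for all $v\in C_x$ and $w\in C_y$ in the domain of $F$. This proves (a).

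Suppose that a point $x$ as in (b) exists, and add the angle $0$ to the division points. In the product of any two of the arcs, the equation $F(v)=F(w)$ defines a monotone set. These sets, together with the horizontal and vertical segments through the division points, cover $\cs(x,x)$. This contradicts Theorem~\ref{dense}. \hfill $\square$

\medskip

\noindent{\bf Proof of Theorem~\ref{class}:} Each exceptional surface has a complete metric of constant curvature $0$ or $1$ with a nonzero Killing vector field. Taking $A=0$ and $V=0$ we obtain a first order integral in both classical and quantum mechanics. Thus (a) implies (b) and (c).

Conversely, let $M$ be nonexceptional, let $g$ be complete and let $X$ be an integral of order $n$. Denote by $X_n$ its homogeneous part of degree $n$ in the classical case and its principal symbol in the quantum case. The terms of order $n+1$ in $\{H,X\}=0$, or in $[H,X]=0$, give
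\be \left\{\case12|p|^2,X_n\right\}=0. \ee
The real and imaginary parts of $X_n$ are therefore integrals of the geodesic flow of $g$. By Theorem~\ref{energy}(a) they are constant on $|p|=1$, so that $X_n=c|p|^n$. For odd $n$, the substitution $p\to-p$ shows that $c=0$. For even $n$, the integral $X-c(2H)^{n/2}$ has lower order, and it is zero if $n=0$. By induction $X$ is a polynomial in $H$. \hfill $\square$

\subsection{Coulomb centres in the plane}

The results also apply to singular potentials that can be regularized. Take the Euclidean plane with complex coordinate $z$, a smooth one-form $A$ and
\be \label{V} V(z)=U(z)-\sum_{k=1}^n\frac{m_k}{|z-z_k|}, \qquad m_k>0, \quad n\ge3, \ee
where the $z_k$ are distinct and $U$ is smooth.

\begin{theorem}\label{centres}
Assume that $E>V$ and that \eref{inf} holds. Let $P$ and $Q$ be continuous on the energy surface over $\mathbb{C}\setminus\{z_1,\dots,z_n\}$ and real analytic on each circle $C_z$. If $F=P/Q$ is an integral at energy $E$, then $F$ is constant.
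\end{theorem}

\noindent{\bf Proof:} Following Bolotin \cite{Bn}, we perform the Levi-Civita regularization globally by passing to the surface
\be \Sigma=\left\{(z,\mu)\in\mathbb{C}^2 : \mu^2=(z-z_1)\cdots(z-z_n)\right\}. \ee
It is connected and has Euler characteristic $2-n<0$, so it is nonexceptional. Near the $k$-th branch point there is a coordinate $\zeta$ with $z-z_k=\zeta^2$, and
\be 2(E-V)|dz|^2=8\left(m_k+|\zeta|^2(E-W_k)\right)|d\zeta|^2, \ee
where $W_k=V+m_k/|z-z_k|$ is smooth near $z_k$. The pullback of $A$ is smooth and vanishes at $\zeta=0$. Hence \eref{L} lifts to a smooth Finsler metric on all of $\Sigma$. It is complete in both directions, because $L\ge\varepsilon|dz|$ for some $\varepsilon>0$ and the projection $\Sigma\to\mathbb{C}$ is proper.

The unit vectors whose geodesics pass through a branch point form a set of measure zero. Every geodesic segment joining two other points $x,y\in\Sigma$ is thus a limit of segments that avoid the branch points. The expression \eref{G} vanishes at the ends of the approximating segments, and by continuity it vanishes on $\cs(x,y)$. Theorem~\ref{dense} gives $G\equiv0$ on $C_x\times C_y$, so $F$ is constant. \hfill $\square$

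\section{Conclusion}

For closed surfaces Theorem~\ref{class} follows from the theorem of Kolokol'tsov \cite{Kol}, and the nonintegrability of the pure $n$-centre problem is due to Bolotin \cite{Bn}. As far as we know, two features of the present results are new. Nothing but completeness is assumed at infinity. In Theorem~\ref{energy}, the integral may have poles and may depend on the position in an arbitrary way. The use of geodesics joining two fixed points in many homotopy classes goes back to \cite{K79,T}. Here the classes \eref{gij} take the place of the analysis of invariant tori in those papers.

Neither hypothesis of Theorem~\ref{energy}(a) can be omitted. The Euclidean plane with two points removed is nonexceptional and has linear integrals, but it is incomplete. Analyticity in the momenta cannot be weakened to smoothness. Indeed, take a complete hyperbolic surface with a funnel, in which the metric is $dr^2+\ell^2\cosh^2r\,d\phi^2$ for $r\ge0$. Let $f$ be a smooth function, not identically zero, that vanishes on $[-2\ell,2\ell]$. The function equal to $f(p_\phi)$ over the funnel and to zero elsewhere is a smooth nonconstant integral on $|p|=1$.

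Our argument is two dimensional, since in Lemma~\ref{grid} a pair of rays has to separate the universal cover. It does not decide whether Taimanov's restrictions on the fundamental group \cite{T} hold for complete smooth metrics with polynomial integrals in dimension three or more.

\appendix
\setcounter{section}{1}
\section*{Appendix: Proof of Lemma~\ref{ray}}

We use the fact that a curve which has to cross a fixed closed curve cannot be moved out to infinity at bounded length. This device is familiar from the construction of closed geodesics on complete surfaces \cite{Th,Ba}.

Let $q\in D$ be the given point, let $B$ be the axis of $\beta$ and let $o$ be its intersection with the axis of $\alpha$. The closure $\bar B\subset\bar D$ contains neither $\alpha^+$ nor $\alpha^-$. After replacing $\alpha$ by a positive power, we may assume that $\bar B$ and $\alpha\bar B$ are disjoint. Put
\be B_k=\alpha^kB, \qquad o_k=\alpha^ko, \qquad a=d(o_0,o_1)>0. \ee
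Let $\Pi_k$ be the closed half-plane bounded by $B_k$ that has $\alpha^+$ on its boundary at infinity. Then $\Pi_{k+1}$ lies in the interior of $\Pi_k$, and the intersection of all the $\Pi_k$ is empty. Replacing $\beta$ by $\alpha^k\beta\alpha^{-k}$ for a large $k$, we may assume that $q\notin\Pi_0$. Since $d$ is invariant under $\Gamma$,
\be \label{tri} d(o_k,o_l)\le(l-k)a \qquad \mbox{for } k\le l. \ee

We first show that there is a compact set $Z\subset D$ containing the initial point of every path of length at most $2a$ from $B_0$ to $B_1$. The axis $B_0$ projects to a closed curve in $M$. By forward completeness, all paths of length at most $2a$ starting on this curve stay in one compact subset of $M$. On that subset the hyperbolic norm is at most $cL$, for some constant $c$. The initial point of our path is therefore a point of $B_0$ at hyperbolic distance at most $2ac$ from $B_1$. These points form a compact set, because $B_0$ and $B_1$ have no common end point.

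We enlarge $Z$ so that it contains $q$ and $o_0$, and choose $K$ such that
\be \label{K} d(z,o_0)\le K, \qquad d(o_0,z)\le K \qquad \mbox{for all } z\in Z. \ee

Next, let $n\ge2$ and let $\sigma:[0,T]\to D$ be a minimizing segment from $q$ to $o_n$. Put $t_0=0$ and $t_n=T$. For $1\le k\le n-1$ let $t_k$ be the first time at which $\sigma$ meets $B_k$. The half-planes $\Pi_k$ are nested, so $t_0<t_1<\dots<t_n$.

Call an index $k$ {\it marked} if $\sigma(t_k)\in\alpha^kZ$. The indices $0$ and $n$ are marked. If $1\le k\le n-1$ is not marked, the definition of $Z$ gives $t_{k+1}-t_k>2a$. Let $k<l$ be consecutive marked indices. Since $\sigma$ is minimizing, \eref{tri} and \eref{K} yield
\be 2a(l-k-1)\le t_l-t_k=d(\sigma(t_k),\sigma(t_l))\le 2K+(l-k)a. \ee
It follows that $(l-k)a\le2K+2a$, and hence $t_l-t_k\le4K+2a$. The piece $\sigma([t_k,t_l])$ is thus contained in $\alpha^kZ'$, where
\be Z'=\{z\in D : d(o_0,z)\le5K+2a\} \ee
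is compact. The whole segment $\sigma$ lies in the set
\be Y=\bigcup_{k\ge0}\alpha^kZ', \ee
which does not depend on $n$. The sets $\alpha^kZ'$ converge to $\alpha^+$. So $Y$ is closed in $D$, and $\alpha^+$ is its only accumulation point on $\partial D$.

Finally, let $n\to\infty$. The points $o_n$ leave every compact set, so $d(q,o_n)\to\infty$. Along a subsequence the initial vectors of the segments converge. The geodesic $r$ with the limiting initial vector is a ray, and it is contained in $Y$. Since $d(q,r(t))=t$, it eventually leaves every compact subset of $D$. Therefore $r(t)\to\alpha^+$. \hfill $\square$

\end{document}
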